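\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\UU}{\mathbb U}
\newcommand{\mass}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\So}{\mathring S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Ricci Curvature, Mass and Rigidity]{Ricci Curvature, Mass and Rigidity\\ in Semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gap theorem and a positive mass theorem for geodesically complete manifolds of any indefinite signature $(p,q)$, with $p\ge q$ and $p+q\ge3$. The only curvature inequality assumed is that the Ricci tensor does not change sign on null vectors. Either sign is allowed, and there is no causality assumption. If such a manifold has an asymptotically flat end on which $\Ric=O(|x|^{-\mu})$ with $\mu>p$, it is the flat model space. The exponent is sharp for $p\ge3$. At the critical rate a flux of ADM type appears, which has the sign of the null Ricci curvature and vanishes only for the flat model. We also settle the conjecture of Andersson and Howard on ends of non-zero constant curvature: it holds except in the de~Sitter case, where it fails.
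\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A gap theorem asserts that a complete manifold which has curvature of one sign, and looks like a model space near infinity, is that model space. Andersson and Howard \cite{AH} discovered that this phenomenon is not confined to definite metrics. They write $R\ge K_0$ when
\[
\la R(X,Y)Y,X\ra\ge K_0\big(\la X,X\ra\la Y,Y\ra-\la X,Y\ra^2\big)
\]
for all $X,Y$, and $R\le K_0$ for the opposite inequality. They proved that a geodesically complete manifold of dimension $n\ge3$ and any index, with $R\ge0$ or $R\le0$ and a flat end of finite fundamental group, is the flat model.

Their method has two limits. First, it needs a bound on the whole curvature tensor. In indefinite signature the order on self-adjoint maps is not respected by the trace, and volume comparison fails \cite[Remark 3.11]{AH}. Second, for $K_0\ne0$ it covers only Riemannian and Lorentzian metrics, and the other signatures were left as a conjecture \cite[Remark 6.10]{AH}. This paper removes the first limit for the flat model and decides the conjecture.

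All manifolds are smooth and connected. Let $\R^{p,q}$ be $\R^p\times\R^q$ with the metric $\eta=|dx'|^2-|dx''|^2$, let $n=p+q$, and let $|x|$ be the Euclidean norm.

\begin{definition}
Let $(M,g)$ have signature $(p,q)$.
\begin{enumerate}
\item $M$ has \emph{null Ricci curvature of sign} $\e\in\{+1,-1\}$ if $\e\Ric(v,v)\ge0$ for every null vector $v$.
\item An \emph{asymptotically flat end of order} $\tau>0$ is a smooth map $\phi$ from the complement of a ball in $\R^{p,q}$ to $M$, with fibers of bounded cardinality, such that $\phi^*g=\eta+h$ and $\partial^\alpha h=O(|x|^{-\tau-|\alpha|})$ for all $\alpha$.
\end{enumerate}
\end{definition}

For Lorentzian metrics and $\e=+1$, (1) is the null energy condition. In (2), $\phi$ may be a chart on an end or a finite cover of one, and nothing is assumed about the rest of $M$. Replacing $g$ by $-g$ changes neither $\Ric$ nor the null cone, so we may take $p\ge q$.

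\begin{thm}[Gap theorem]\label{thm:gap}
Let $(M,g)$ be geodesically complete, of signature $(p,q)$ with $p\ge q\ge1$ and $n\ge3$, and with null Ricci curvature of one sign. Suppose $M$ has an asymptotically flat end, of any order $\tau>0$, on which $\Ric=O(|x|^{-\mu})$ for some $\mu>p$. Then $(M,g)$ is isometric to $\R^{p,q}$.
\end{thm}

The condition on the decay of $\Ric$ is automatic when $\tau>p-2$, hence always in signatures $(2,1)$ and $(2,2)$. For $p\ge3$ we construct complete metrics of order $p-2$ with positive definite Ricci tensor, and others with negative definite Ricci tensor. So the theorem is false for $\mu=p$.

These examples carry mass. Let $L\subset\R^{p,q}$ be a maximal totally null subspace, so that $\dim L^\perp=p$, and let $\ell\in L$ with $|\ell|=1$. The linearization of $\Ric(\ell,\ell)$ is the divergence of a vector field tangent to $L^\perp$ and linear in $\partial h$. We call the flux of this field through the sphere at infinity of $L^\perp$ the \emph{mass} $\mass(L,\ell)$; see \eqref{eq:mass}.

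\begin{thm}[Positive mass theorem]\label{thm:mass}
Let $(M,g)$ be geodesically complete, of signature $(p,q)$ with $p\ge q\ge1$ and $n\ge3$, and with null Ricci curvature of sign $\e$. Suppose $M$ has an asymptotically flat end of order $\tau>\max\{\frac{p-2}2,\,p-3\}$. Then $\mass(L,\ell)$ exists in $[-\infty,\infty]$, is finite if $\tau\ge p-2$, and satisfies
\[
\e\,\mass(L,\ell)\ge0 .
\]
It vanishes for all $(L,\ell)$ if and only if $(M,g)$ is isometric to $\R^{p,q}$.
\end{thm}

The inequality is elementary once the mass has been identified. The substance lies in the case of equality.

For the conjecture, let $\R^n_k(K_0)$ be the complete simply connected space of index $k$ and constant curvature $K_0$. Andersson and Howard conjectured the conclusion of part (1) below for $3\le k\le n-1$. When $k=n-2$ there are no ends of the kind considered \cite[Theorem 6.3]{AH}, so the following covers all cases.

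\begin{thm}\label{thm:conj}
Let $K_0<0$.
\begin{enumerate}
\item Let $(M,g)$ be geodesically complete of index $k$, $2\le k\le n-3$, with $R\ge K_0$ or $R\le K_0$. If $M$ has an end of constant curvature $K_0$ with finite fundamental group, then $M$ is the quotient of $\R^n_k(K_0)$ by a finite group of isometries acting freely.
\item For $k=n-1\ge2$ this is false for each of the two inequalities, even if the end is simply connected.
\end{enumerate}
\end{thm}

Three ideas enter the proof of Theorem~\ref{thm:gap}. The Bianchi identity shows that the integral of $\Ric(\ell,\ell)$ over a distant translate of $L^\perp$ is quadratically small. As the integrand has a sign, the trace-free Ricci tensor is then small in $L^1$. Next, the flat wave operator has an energy estimate along null hyperplanes in every signature, and through it the Ricci tensor controls the whole curvature. Together these bound the curvature outside a convex body by a power greater than one of the curvature outside a slightly smaller body. Finally, an iteration of De Giorgi type turns smallness into exact flatness. It is used once at infinity and once more to push the flat region inward.

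\subsection{Background}
In the Riemannian case there are gap theorems at three levels.
\begin{itemize}
\item \textbf{Sectional curvature.} Both signs are rigid, by work that begins with Greene--Wu \cite{GW} and Gromov \cite{BGS}. This is the level extended in \cite{AH}. Panov and Petrunin \cite{PP}, starting from a lemma of Buyalo, traced such results to a local two-convexity property of the region of constant curvature. Lemma~\ref{lem:local} is a version of that property for every signature, with a different proof.
\item \textbf{Ricci curvature.} The sign $\Ric\ge0$ is rigid by volume comparison, but the other sign is not. Lohkamp \cite{Loh} constructed metrics on $\R^n$ with $\Ric<0$ on a ball which are Euclidean outside it. Theorem~\ref{thm:gap} shows that nothing of this kind exists in any indefinite signature.
\item \textbf{Scalar curvature.} Here one has the positive mass theorem of Schoen--Yau and Witten \cite{SY,Wit}. For $q\ge2$ there is no gap theorem at this level; see Section~\ref{sec:flatex}.
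\end{itemize}

The closest earlier work on null Ricci curvature is Lorentzian and concerns the sign $\e=+1$. Penrose, Sorkin and Woolgar \cite{PSW} derived positivity of mass from the focusing of null geodesics. Rigidity statements in this spirit are due to Galloway \cite{Gal}, Chru\'sciel--Galloway \cite{CG} and Chru\'sciel \cite{Chr}, and recently to Paternain and Woolgar \cite{PW}. These arguments rest on causal structure and on focusing. The first is absent when $q\ge2$, and the second is lost when $q\ge2$ or $\e=-1$. We know of no earlier gap or mass theorem under a Ricci inequality in these cases. On the other hand, we require decay in all directions, timelike and null ones included. So the Lorentzian case of Theorem~\ref{thm:mass} does not contain those results or the usual positive mass theorem.

In Lorentzian signature a bound $R\ge K_0$ or $R\le K_0$ gives the null Ricci curvature a sign, so Theorem~\ref{thm:gap} strengthens the flat Lorentzian gap theorem of \cite{AH}. In higher index neither curvature hypothesis implies the other.

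\subsection{Overview of this paper}
Section~\ref{sec:prelim} fixes notation and defines the mass. Section~\ref{sec:basic} contains linear estimates on $\R^{p,q}$. Theorems~\ref{thm:gap} and~\ref{thm:mass} are proved in Section~\ref{sec:flat}, which ends with the examples showing sharpness. Section~\ref{sec:curved} treats the curved models. Section~\ref{sec:appl} applies the results to ends of constant curvature and completes the proof of Theorem~\ref{thm:conj}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:flat} we assume $p\ge q\ge1$ and $n\ge3$, except in Section~\ref{sec:models}.

\subsection{Basic Formulas}
Our signs are those of \cite{AH}. The curvature tensor of a metric $g$ is $P(X,Y,Z,W)=g(R(X,Y)Z,W)$, so that $\Ric_{jk}=g^{il}P_{ijkl}$. On $\R^{p,q}$, traces and $\Box=\partial^a\partial_a$ refer to $\eta$, while lengths and measures are Euclidean. For any field $P$ of algebraic curvature tensors put
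\[
S_{jk}=\eta^{il}P_{ijkl},\qquad F_{aijkl}=\partial_aP_{ijkl}+\partial_iP_{jakl}+\partial_jP_{aikl},
\]
and let $\So=S-\frac1n(\tr S)\eta$.

Write $\bar x=(x',-x'')$. Let $\cN$ be the set of null vectors of Euclidean length one, and put $u_\ell(x)=\eta(\ell,x)$ for $\ell\in\cN$. Then $u_\ell(\ell)=0$ and $u_\ell(\bar\ell)=1$.

Every $\ell\in\cN$ lies in a totally null subspace $L$ of the maximal dimension $q$. Choose a Euclidean orthonormal basis $\ell_1,\dots,\ell_q$ of $L$, and complete it by $e_1,\dots,e_{p-q}\in\R^p$ to a Euclidean orthonormal basis of $L^\perp$. The $\bar\ell_a$ span the Euclidean complement of $L^\perp$, and
\begin{equation}\label{eq:inverse}
\eta^{-1}=\sum_ie_i\otimes e_i+\sum_a(\ell_a\otimes\bar\ell_a+\bar\ell_a\otimes\ell_a).
\end{equation}
By an \emph{$\ell$-plane} we mean a $p$-plane $\Pi=y+L^\perp$ with $\ell\in L$. The function $u_\ell$ is constant on $\Pi$, and its value $c$ is the \emph{height} of $\Pi$. If $c>0$, then $|x|\ge c$ on $\Pi$, and so
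\begin{equation}\label{eq:plane}
\int_\Pi|x|^{-\nu}\le Cc^{p-\nu}\qquad(\nu>p).
\end{equation}

The linearization of the Ricci tensor at $\eta$ is
\begin{equation}\label{eq:lin}
\Ric'(h)_{jk}=\tfrac12\big(\partial_j\partial^ah_{ak}+\partial_k\partial^ah_{aj}-\Box h_{jk}-\partial_j\partial_k\tr h\big).
\end{equation}
By \eqref{eq:inverse}, on every translate of $L^\perp$ the function $\Ric'(h)(\ell,\ell)$ is the divergence of the tangent vector field
\[
\UU=\big((\dv h)(\ell)-\tfrac12\partial_\ell\tr h\big)\ell-\tfrac12\sum_i\big(\partial_{e_i}h(\ell,\ell)\big)e_i-\sum_a\big(\partial_{\bar\ell_a}h(\ell,\ell)\big)\ell_a .
\]
With $\Sigma_r=\{x\in L^\perp:|x|=r\}$, the \emph{mass} is
\begin{equation}\label{eq:mass}
\mass(L,\ell)=\lim_{r\to\infty}\int_{\Sigma_r}\UU\cdot\frac{x}{|x|}.
\end{equation}

\subsection{Exterior Regions and Weighted Norms}
The function
\[
\rho(x)=\max_{\ell\in\cN}u_\ell(x)=\frac{|x'|+|x''|}{\sqrt2}
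\]
is a norm, and $|x|/\sqrt2\le\rho(x)\le|x|$. For $t>0$ the region $U_t=\{\rho>t\}$ is simply connected and is the union of the half-spaces $\{u_\ell>t\}$. Fields on $U_t$ are assumed smooth up to the boundary. Put
\[
|f|_j(x)=\sum_{i\le j}|x|^i|\partial^if(x)|,\qquad \|f\|_{j,\nu,t}=\sup_{U_t}|x|^\nu|f|_j .
\]
We write $f\in\cO_\nu$ if these norms are finite for all $j$, and $\cO_\infty=\bigcap_\nu\cO_\nu$. Membership depends only on the behavior of $f$ near infinity.

Throughout, $0<\delta\le1$. The letters $C$ and $N$ denote constants which may change from line to line but never depend on $t$, $\delta$, $x$, $\ell$ or $L$.

For $x\ne0$ choose $\ell_x\in\cN$ with $u_{\ell_x}(x)=\rho(x)$, and put
\[
B_\delta(x)=\{y:|y-x|\le\delta|x|/10\},\qquad\cN_\delta(x)=\{\ell\in\cN:|\ell-\ell_x|\le\delta/10\}.
\]
For $y\in B_\delta(x)$ and $\ell\in\cN_\delta(x)$ we have
\begin{equation}\label{eq:room}
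u_\ell(y)\ge\rho(x)-\delta|x|/5\ge e^{-\delta/2}\rho(x).
\end{equation}
In particular, if $x\in U_{e^\delta t}$, then $B_\delta(x)\subset\{u_\ell>t\}\subset U_t$ for all these $\ell$. We denote by $[f]_\delta(x)$ the mean value of $|f|$ on $B_\delta(x)$.

\begin{lemma}\label{lem:alg}
Every symmetric bilinear form $S$ and every covector $\xi$ satisfy
\[
|\So|\le C\delta^{-N}\int_{\cN_\delta(x)}|S(\ell,\ell)|\,d\ell,\qquad
|\xi|^2\le C\delta^{-N}\int_{\cN_\delta(x)}\xi(\ell)^2\,d\ell .
\]
\end{lemma}

\begin{proof}
The group $O(p)\times O(q)$ is transitive on $\cN$, so we may fix $\ell_0=\ell_x$. For $w\in W=\{\ell_0,\bar\ell_0\}^\perp$ the vector $v(w)=\ell_0+w-\frac12\eta(w,w)\bar\ell_0$ is null, and $w\mapsto v/|v|$ is a chart of $\cN$ at $\ell_0$. The function $S(v(w),v(w))$ is a polynomial of degree at most four. Its homogeneous parts are
\begin{gather*}
S(\ell_0,\ell_0),\qquad 2S(\ell_0,w),\qquad S(w,w)-\eta(w,w)S(\ell_0,\bar\ell_0),\\
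-\eta(w,w)S(w,\bar\ell_0),\qquad\tfrac14\eta(w,w)^2S(\bar\ell_0,\bar\ell_0).
\end{gather*}
Since $W\ne0$, they all vanish only if $S\in\R\eta$. So $|\So|$ is bounded by the coefficients of the polynomial. By equivalence of norms and scaling, these are bounded by $C\delta^{-N}$ times its $L^1$ norm on a ball of radius comparable to $\delta$. This proves the first estimate. For the second take $S=\xi\otimes\xi$, and note that $|\xi|^2\le C|\So|$ because $\eta$ has rank greater than one.
\end{proof}

\begin{lemma}\label{lem:interp}
Given $j$ and $0<\sigma<1$, there is $m$ such that
\[
|f|_j(x)\le C\delta^{-N}\,[f]_\delta(x)^{1-\sigma}\Big(\sup_{B_\delta(x)}|f|_m\Big)^\sigma .
\]
In particular, if $f\in\cO_\lambda$ for some $\lambda$ and $[f]_1(x)=O(|x|^{-\nu})$, then $f\in\cO_{\nu'}$ for all $\nu'<\nu$.
\end{lemma}

\begin{proof}
On the unit ball, the Gagliardo--Nirenberg inequality \cite{Nir} gives $\|f\|_{C^j}\le C\|f\|_{L^1}^{1-\sigma}\|f\|_{C^m}^\sigma$ when $m$ is large. Rescale to $B_\delta(x)$. For the last statement take $\sigma$ small.
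\end{proof}

\subsection{Model Spaces}\label{sec:models}
The last step of each rigidity proof is the following.

\begin{lemma}\label{lem:cover}
Let $X$ be a non-compact model space $\R^n_k(K_0)$ and $Z\subset X$ a closed submanifold of codimension at least two. Let $M$ be geodesically complete of dimension $n$, and let $\Phi:X\setminus Z\to M$ be a local isometry. Then $\Phi$ extends to a semi-Riemannian covering $X\to M$. If, outside some compact set, the fibers of $\Phi$ have bounded cardinality, then the deck group is finite, and it is trivial when $K_0=0$.
\end{lemma}

\begin{proof}
Let $V$ be a convex normal neighborhood of a point of $Z$, and let $x_0\in V\setminus Z$. The map $\exp_{\Phi(x_0)}\circ\,\Phi_*\circ\exp_{x_0}^{-1}$ is smooth on $V$. It agrees with $\Phi$ at every point whose segment from $x_0$ misses $Z$. Such points are dense, by the assumption on the codimension. So $\Phi$ extends to a local isometry on $X$. A local isometry from a complete manifold to a connected one is a covering \cite[Corollary 7.29]{ON}.

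Suppose $\Phi$ is at most $d$-to-one outside a compact set $D$. If $\gamma_0,\dots,\gamma_d$ were distinct deck transformations, a point $x\notin\bigcup\gamma_i^{-1}D$ would give $d+1$ points $\gamma_ix\notin D$ with the same image. So the deck group is finite. A finite group of affine maps has a fixed point, so for $K_0=0$ it is trivial.
\end{proof}

\section{Basic Estimates}\label{sec:basic}

The results of this section are linear statements about tensor fields on $\R^{p,q}$. They lose finitely many derivatives and a power of $\delta$, and neither loss will matter.

\subsection{The Wave Operator}
Uniqueness from infinity for wave equations is usually proved by Carleman estimates; see \cite{ASS}. When all derivatives decay, the following direct argument works in every indefinite signature.

\begin{prop}\label{prop:wave}
Given $j$ and $\nu>0$, there is $m$ with the following property. If $f\in\cO_\lambda$ on $U_t$ for some $\lambda>0$, then
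\[
\|f\|_{j,\nu,e^\delta t}\le C\delta^{-N}\|\Box f\|_{m,\nu+2,t}.
\]
\end{prop}

\begin{proof}
Put $i=\max\{j,n\}$, $m=i+n$ and $b=\|\Box f\|_{m,\nu+2,t}$. Let $\psi=\partial^\alpha f$, where $l=|\alpha|$ satisfies $i\le l\le m$. For $\ell\in\cN$ and $c>t$ put
\[
H_c=\{u_\ell=c\},\qquad I(c)=\|\partial_\ell\psi\|_{L^2(H_c)}.
\]
Because $l\ge n$, the integrals below converge, integration by parts on $H_c$ is allowed, and $I(c)\to0$ as $c\to\infty$.

We have $\Box=2\partial_\ell\partial_{\bar\ell}+\Box_W$, where $\Box_W$ is the wave operator of $W=\{\ell,\bar\ell\}^\perp$. Both $\partial_\ell$ and $\Box_W$ act along $H_c$, and their product is skew-adjoint there. Since $H_{c+s}=H_c+s\bar\ell$,
\[
\frac{d}{dc}I(c)^2=\int_{H_c}\partial_\ell\psi\,(\Box\psi-\Box_W\psi)=\int_{H_c}\partial_\ell\psi\,\Box\psi .
\]
Consequently
\[
I(c)\le\frac12\int_c^\infty\|\Box\psi\|_{L^2(H_s)}\,ds\le Cb\,c^{\frac{n+1}2-\nu-2-l}.
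\]

Let $x\in U_{e^\delta t}$ and $\ell\in\cN_\delta(x)$. By \eqref{eq:room}, the hyperplanes $H_c$ which meet $B_\delta(x)$ have $c>t$ and $|x|/3\le c\le2|x|$. Integrating $I(c)^2$ over these $c$ gives
\[
\int_{B_\delta(x)}(\partial_\ell\psi)^2\le Cb^2|x|^{n-2(\nu+l+1)}.
\]
Integrate over $\ell$ and apply Lemma~\ref{lem:alg}. We obtain the same bound for $\int_{B_\delta(x)}|\partial^{l+1}f|^2$, with a further factor $C\delta^{-N}$. This holds for $i\le l\le i+n$, so Sobolev's inequality gives
\[
|\partial^{i+1}f(x)|\le C\delta^{-N}b\,|x|^{-\nu-i-1}\qquad\text{on }U_{e^\delta t}.
\]
All derivatives of $f$ tend to zero at infinity. Integrating $i+1$ times from infinity along the rays $s\mapsto sx$ proves the estimate.
\end{proof}

\subsection{Estimates for Curvature Tensors}
Let $P$ be a field of algebraic curvature tensors on $U_t$.

\begin{prop}\label{prop:curv}
Given $j$ and $\nu>0$, there is $m$ with the following property. If $P\in\cO_\lambda$ for some $\lambda>0$, then
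\[
\|P\|_{j,\nu,e^\delta t}\le C\delta^{-N}\big(\|\So\|_{m,\nu,t}+\|F\|_{m,\nu+1,t}\big).
\]
\end{prop}

\begin{proof}
Contracting the definition of $F$ once and twice gives, modulo contractions of $F$,
\[
\partial^lP_{ijkl}\equiv\partial_iS_{jk}-\partial_jS_{ik},\qquad(1-\tfrac2n)\,d\tr S\equiv2\dv\So .
\]
As $n\ge3$, the divergence of $P$ is a linear combination of components of $\partial\So$ and $F$. Also
\[
\Box P_{ijkl}=\partial^aF_{aijkl}-\partial_i\partial^aP_{jakl}-\partial_j\partial^aP_{aikl}.
\]
So $\Box P$ is a combination, with constant coefficients, of components of $\partial^2\So$ and $\partial F$. Apply Proposition~\ref{prop:wave} to each component of $P$.
\end{proof}

The next lemma is the source of the exponent $p$.

\begin{lemma}\label{lem:bianchi}
Let $P\in\cO_\lambda$ with $\lambda>p$, and let $\nu>p$. For every $\ell$-plane $\Pi$ of height $c>t$,
\[
\Big|\int_\Pi S(\ell,\ell)\Big|\le Cc^{p-\nu}\|F\|_{0,\nu+1,t}.
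\]
\end{lemma}

\begin{proof}
By \eqref{eq:inverse} and the symmetries of $P$,
\[
S(\ell,\ell)=\sum_iP(e_i,\ell,\ell,e_i)+2\sum_aP(\ell_a,\ell,\ell,\bar\ell_a).
\]
Each term has the form $\alpha(v,\ell)$, where $\alpha=P(\cdot,\cdot,\ell,w)$ is a two-form, $w$ is constant, and both $v$ and $\ell$ are tangent to $\Pi$. We have $d\alpha=F(\cdot,\cdot,\cdot,\ell,w)$. Tangential derivatives integrate to zero, so
\[
\frac d{ds}\int_{\Pi+s\bar\ell}\alpha(v,\ell)=\int_{\Pi+s\bar\ell}d\alpha(\bar\ell,v,\ell).
\]
The plane $\Pi+s\bar\ell$ has height $c+s$. By \eqref{eq:plane}, the right side is at most $C(c+s)^{p-\nu-1}\|F\|_{0,\nu+1,t}$ in absolute value, and the integral on the left tends to zero as $s\to\infty$. Integrate over $0\le s<\infty$.
\end{proof}

A sign condition converts such integral bounds into bounds in $L^1$.

\begin{lemma}\label{lem:sign}
Let $S$ be a symmetric two-tensor field on $U_t$, let $\nu>p$ and $b\ge0$. Suppose that for every $\ell\in\cN$ and every $\ell$-plane $\Pi$ of height $c>t$,
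\[
\e S(\ell,\ell)\ge-b|x|^{-\nu}\ \text{ on }U_t,\qquad\e\int_\Pi S(\ell,\ell)\le b\,c^{p-\nu}.
\]
Then $[\So]_\delta(x)\le C\delta^{-N}b|x|^{-\nu}$ for all $x\in U_{e^\delta t}$.
\end{lemma}

\begin{proof}
Since $|S(\ell,\ell)|\le\e S(\ell,\ell)+2b|x|^{-\nu}$, we have $\int_\Pi|S(\ell,\ell)|\le Cbc^{p-\nu}$. Let $\ell\in\cN_\delta(x)$ and choose $L\ni\ell$. The translates of $L^\perp$ which meet $B_\delta(x)$ have height $c>t$ and $c\ge|x|/3$, by \eqref{eq:room}. They form a $q$-dimensional family of measure at most $C|x|^q$. Thus
\[
\int_{B_\delta(x)}|S(\ell,\ell)|\le Cb|x|^{n-\nu}.
\]
Integrate over $\ell\in\cN_\delta(x)$ and apply Lemma~\ref{lem:alg}.
\end{proof}

\section{Rigidity in Flat Spaces}\label{sec:flat}

\subsection{Rigidity Lemmas in Exterior Regions}
Call a metric $g=\eta+h$ on $U_{t_0}$ \emph{admissible} if $h\in\cO_\tau$ for some $\tau>0$, the Euclidean operator norm of $h$ is at most $1/10$, and $g$ has null Ricci curvature of sign $\e$. From now on $P$ is the curvature tensor of $g$, and constants may depend on $g$ and $t_0$. We have $P\in\cO_{\tau+2}$ and
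\begin{equation}\label{eq:errors}
\begin{gathered}
|S-\Ric|\le C|h||P|,\qquad\e S(\ell,\ell)\ge-C|h||P|\quad(\ell\in\cN),\\
|F|_j\le C|x|^{-1}|h|_{j+1}|P|_j .
\end{gathered}
\end{equation}
The first estimate is clear. The second follows from it, because $\ell+s\bar\ell$ is null for $g$ for some $s$ with $|s|\le|h|$. The third is the Bianchi identity for $g$, which expresses $F$ as a sum of products of Christoffel symbols and components of $P$.

\begin{prop}\label{prop:key}
Let $g$ be admissible, with $h\in\cO_\tau$ and $P\in\cO_\lambda$, where $\tau>0$ and $\lambda>p$. For each $j$ there is $m$ such that, for all $t\ge t_0$,
\[
\|P\|_{j,\lambda+\tau/2,e^\delta t}\le C\delta^{-N}\|h\|_{m,\tau,t}^{1/2}\,\|P\|_{m,\lambda,t}.
\]
Consequently $P\in\cO_\infty$.
\end{prop}

\begin{proof}
Let $j'$ be the number of derivatives required by Proposition~\ref{prop:curv}, and take $m$ large compared with $j'$. Put $a=\|h\|_{m,\tau,t}$ and $b=\|P\|_{m,\lambda,t}$. By \eqref{eq:errors},
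\[
\|F\|_{j',\lambda+\tau+1,t}\le Cab,\qquad\e S(\ell,\ell)\ge-Cab|x|^{-\lambda-\tau}\ \text{ on }U_t .
\]
Lemmas~\ref{lem:bianchi} and~\ref{lem:sign}, with $\nu=\lambda+\tau$, give
\[
[\So]_{\delta/2}(x)\le C\delta^{-N}ab|x|^{-\lambda-\tau}\qquad\text{on }U_{e^{\delta/2}t}.
\]
Also $|\So|_m\le Cb|x|^{-\lambda}$ on $U_t$. Lemma~\ref{lem:interp} with $\sigma=1/2$ yields
\[
\|\So\|_{j',\lambda+\tau/2,e^{\delta/2}t}\le C\delta^{-N}a^{1/2}b .
\]
Since $a\le\|h\|_{m,\tau,t_0}\le C$, the norm $\|F\|_{j',\lambda+\tau/2+1,t}$ is at most $Ca^{1/2}b$. Proposition~\ref{prop:curv}, applied on $U_{e^{\delta/2}t}$, now proves the estimate. It shows that $P\in\cO_{\lambda+\tau/2}$, and repeating the argument gives $P\in\cO_\infty$.
\end{proof}

To make this estimate superlinear in the curvature, we need coordinates in which $P$ bounds $h$. Put
\[
A(t)=\|P\|_{0,n+1,t}.
\]
Call an admissible metric \emph{controlled} if $h\in\cO_\infty$ and $\|h\|_{0,n-1,t}\le CA(t)$ for all $t\ge t_0$.

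\begin{lemma}\label{lem:gauge}
Let $g$ be admissible on $U_{t_0}$.
\begin{enumerate}
\item If $P\in\cO_\infty$, then after a change of coordinates near infinity, $g$ is controlled on some $U_{t_1}$.
\item If $h=0$ outside a bounded set and the rays $s\mapsto sx$ are affinely parametrized geodesics, then $g$ is controlled on $U_{t_0}$ in the given coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $P\in\cO_\infty$, and we may assume $\tau<1$. Let $E=x^i\partial_i$ and $D_s(x)=sx$. For an $l$-form $\alpha\in\cO_\infty$ define
\[
K\alpha=-\int_1^\infty D_s^*(\iota_E\alpha)\,\frac{ds}s .
\]
Then $K\alpha\in\cO_\infty$, and Cartan's formula gives $\alpha=dK\alpha+Kd\alpha$. For $\lambda>l$,
\begin{equation}\label{eq:K}
|x|^{\lambda-1}|K\alpha(x)|\le C\sup_{s\ge1}|sx|^\lambda|\alpha(sx)| .
\end{equation}

Let $\theta^a$ be the coframe which is parallel along rays and tends to $dx^a$ at infinity. In polar coordinates it solves a linear ordinary differential equation in $\log|x|$, whose coefficients and their derivatives are $O(|x|^{-\tau})$. So it exists, and $\theta^a-dx^a\in\cO_\tau$. It is orthonormal, because the inner products of its members are constant along rays.

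Let $\omega$ and $\Omega=d\omega+\omega\wedge\omega$ be its connection and curvature forms. Then $\iota_E\omega=0$, so $\mathcal L_E\omega=\iota_E\Omega$. Since $\omega=O(|x|^{-1-\tau})$, we have $D_s^*\omega\to0$ as $s\to\infty$, and hence $\omega=K\Omega$. Thus $d\theta=-\omega\wedge\theta$ lies in $\cO_\infty$. Put $\beta=K\,d\theta\in\cO_\infty$. Applying \eqref{eq:K} to $\Omega$ with $\lambda=n+1$, and then to $d\theta$ with $\lambda=n$, gives
\begin{equation}\label{eq:beta}
|x|^{n-1}|\beta(x)|\le C\sup_{s\ge1}|sx|^{n+1}|P(sx)| .
\end{equation}
The forms $\theta^a-\beta^a$ are closed and $U_{t_0}$ is simply connected. So $\theta^a=dy^a+\beta^a$ for some functions $y^a$, and
\begin{equation}\label{eq:newg}
g=\eta_{ab}(dy^a+\beta^a)(dy^b+\beta^b).
\end{equation}

(1) We have $dy-dx\in\cO_\tau$, and so $y-x\in\cO_{\tau-1}$. Cutting off $y-x$ on a large ball gives a diffeomorphism of $\R^n$ whose derivative is close to the identity. Thus $y$ is a chart near infinity, and it defines the same classes $\cO_\nu$ as $x$. As $|x|\to\infty$ we have, uniformly in $s\ge1$,
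\[
y(sx)=s\,y(x)+(s-1)\,o(|x|).
\]
Hence $\rho(y(sx))\ge\rho(y(x))$ for large $|x|$. So for large $t$ the ray in \eqref{eq:beta} stays in $\{\rho(y)>t\}$ if it starts there. Now \eqref{eq:beta} and \eqref{eq:newg} show that $g$ is controlled in the chart $y$.

(2) Here $\theta^a=dx^a$ far out. The velocity of each ray is parallel, so $\theta^a(E)=x^a$ everywhere. Thus $K(\theta-dx)=0$, and $\theta-dx=K\,d\theta=\beta$. We may therefore take $y=x$, and \eqref{eq:beta} and \eqref{eq:newg} give the claim.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $g$ be controlled on $U_{t_0}$. There are $c_0>0$ and $N_0$ such that, for all $t\ge t_0$ and $0<\delta\le1$,
\[
A(t)\le c_0\delta^{N_0}\quad\Longrightarrow\quad g=\eta\ \text{ on }U_{e^\delta t}.
\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:key} on $U_{t'}$, $t'=e^{\delta/2}t$, with $j=0$, $\tau=n-1$ and $\lambda=n+1$. It gives
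\[
A(e^\delta t)\le C\delta^{-N}\|h\|_{m,n-1,t'}^{1/2}\,\|P\|_{m,n+1,t'}.
\]
Both $\|h\|_{0,n-1,t}$ and $\|P\|_{0,n+1,t}$ are at most $CA(t)$, and all the higher norms are finite on $U_{t_0}$. By Lemma~\ref{lem:interp} with $\sigma=1/6$, each of the two norms in the display is at most $C\delta^{-N}A(t)^{5/6}$. So there are $C_1$ and $N_1\ge1$ with
\begin{equation}\label{eq:super}
A(e^\delta t)\le C_1\delta^{-N_1}A(t)^{5/4}\qquad(t\ge t_0,\ 0<\delta\le1).
\end{equation}

Put $A_i=A\big(e^{(1-2^{-i})\delta}t\big)$. By \eqref{eq:super}, $A_{i+1}\le C_1(2^{i+1}/\delta)^{N_1}A_i^{5/4}$. If $A_0^{1/4}\le C_1^{-1}2^{-5N_1}\delta^{N_1}$, induction gives $A_i\le2^{-4N_1i}A_0$. Since $A$ is non-increasing, $A(e^\delta t)=0$. As $g$ is controlled, $h=0$ on $U_{e^\delta t}$.
\end{proof}

\subsection{The Rigidity Results}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The metric $\phi^*g$ is admissible on $U_{t_0}$ for large $t_0$.

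\emph{Step 1: the curvature decays rapidly.} Suppose $P\in\cO_\lambda$, as is the case for $\lambda=\tau+2$. By \eqref{eq:errors} and the hypothesis on $\Ric$,
\[
S=O\big(|x|^{-\min\{\mu,\lambda+\tau\}}\big),\qquad F\in\cO_{\lambda+\tau+1}.
\]
Lemma~\ref{lem:interp} gives $S\in\cO_\nu$ for every $\nu<\min\{\mu,\lambda+\tau\}$, and Proposition~\ref{prop:curv} then gives $P\in\cO_\nu$. After finitely many repetitions $P\in\cO_\lambda$ with $\lambda>p$. By Proposition~\ref{prop:key}, $P\in\cO_\infty$.

\emph{Step 2: the end is flat.} Change coordinates by Lemma~\ref{lem:gauge}(1), so that the metric is controlled. Since $A(t)\to0$ as $t\to\infty$, Proposition~\ref{prop:vanish} with $\delta=1$ shows that $h=0$ near infinity. We may thus assume that $\phi:(U_{t_2},\eta)\to M$ is a local isometry for some $t_2$.

\emph{Step 3: the flat region moves inward.} For $x\ne0$ choose $s$ with $sx\in U_{t_2}$ and define
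\[
\Phi(x)=\exp_{\phi(sx)}\big((1-s)\,d\phi_{sx}(x)\big).
\]
This is defined because $M$ is complete, and it does not depend on $s$ because $\phi$ maps rays to geodesics. So $\Phi:\R^n\setminus\{0\}\to M$ is smooth, extends $\phi$, and maps rays to geodesics. Let $t_*$ be the infimum of all $t>0$ such that $\Phi^*g=\eta$ on $U_t$.

Suppose $t_*>0$. By continuity and compactness there is $t_0<t_*$ such that $|\Phi^*g-\eta|\le1/10$ on $U_{t_0}$. There $\Phi$ is a local diffeomorphism, so $\Phi^*g$ is admissible. By Lemma~\ref{lem:gauge}(2) it is controlled. Its curvature is smooth and vanishes on $U_{t_*}$. Taylor's theorem along rays therefore gives
\[
A(e^{-2\delta}t_*)=O(\delta^l)\quad\text{as }\delta\to0,\text{ for every }l .
\]
For small $\delta$, Proposition~\ref{prop:vanish} shows that $\Phi^*g=\eta$ on $U_{e^{-\delta}t_*}$. This contradicts the definition of $t_*$.

Hence $\Phi$ is a local isometry on $\R^{p,q}\setminus\{0\}$. By Lemma~\ref{lem:cover} it extends to an isometry onto $M$.
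\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Again $\phi^*g$ is admissible on some $U_{t_0}$. Put $\nu=2\tau+2$, so that $\nu>p$. Let $\Pi=y+L^\perp$ be an $\ell$-plane of height $c>t_0$. On $\Pi$, by \eqref{eq:lin} and \eqref{eq:errors},
\begin{equation}\label{eq:divU}
\dv\UU=S(\ell,\ell)+O(|x|^{-\nu}),\qquad\e S(\ell,\ell)\ge-C|x|^{-\nu}.
\end{equation}
So $\e\dv\UU$ is bounded below by an integrable function. Hence $\int_\Pi\dv\UU$ exists in $[-\infty,\infty]$, and it is the limit of the flux of $\UU$ through $y+\Sigma_r$. Since $\partial\UU=O(|x|^{-\tau-2})$, this flux differs from the flux through $\Sigma_r$ by $O(|y|\,r^{p-3-\tau})$, which tends to zero. Thus the mass exists, and
\begin{equation}\label{eq:massint}
\mass(L,\ell)=\int_\Pi\dv\UU=\int_\Pi S(\ell,\ell)+O(c^{p-\nu}).
\end{equation}
It is finite if $\tau\ge p-2$, because the fluxes are then bounded. By \eqref{eq:plane} and \eqref{eq:divU}, $\e\,\mass(L,\ell)\ge-Cc^{p-\nu}$. Letting $c\to\infty$ proves the inequality. If $g$ is flat, then $S=0$, and \eqref{eq:massint} shows in the same way that $\mass=0$.

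Conversely, suppose $\mass(L,\ell)=0$ for all $(L,\ell)$. By \eqref{eq:divU} and \eqref{eq:massint}, the hypotheses of Lemma~\ref{lem:sign} hold. With Lemma~\ref{lem:interp} this gives $\So\in\cO_\mu$ for every $\mu<\nu$. Also $F\in\cO_{\nu+1}$. Choose $\mu$ with $p<\mu<\nu$. Proposition~\ref{prop:curv} gives $P\in\cO_\mu$, so Theorem~\ref{thm:gap} applies.
\end{proof}

\subsection{Examples}\label{sec:flatex}
Write $\la x\ra=(1+|x|^2)^{1/2}$. We first note that if $h$ is smooth on $\R^n$ and lies in $\cO_1$, then $\eta+sh$ is geodesically complete for small $|s|$. Indeed, its geodesics satisfy $|\ddot x|\le C|s|\la x\ra^{-2}|\dot x|^2$. Let $v=\dot x(0)$ have length one. As long as $|\dot x-v|\le1/2$, the function $x\cdot v$ increases at a rate at least $1/2$. So $\int\la x\ra^{-2}dt\le2\pi$, and $|\dot x-v|\le C|s|$. For small $|s|$ the velocity therefore stays bounded.

\begin{prop}\label{prop:sharp}
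For $p\ge3$ and each sign $\e$, there is a geodesically complete metric of signature $(p,q)$ on $\R^n$, asymptotically flat of order $p-2$, for which $\e\Ric$ is everywhere positive definite. In particular $\Ric=O(|x|^{-p})$, and the mass is finite and not identically zero.
\end{prop}

\begin{proof}
On $\R^p$ let $w(z)=\la z\ra^{2-p}-\frac13\la z\ra^{1-p}$. Since $3p(p-2)\ge p^2-1$,
\[
-\Delta w=p(p-2)\la z\ra^{-p-2}+\tfrac{p-1}3\la z\ra^{-p-1}-\tfrac{p^2-1}3\la z\ra^{-p-3}\ge\tfrac{p-1}3\la z\ra^{-p-1}.
\]
Let $\gamma=q|dx'|^2+(p-2)|dx''|^2$ and $h_0=w(x')\gamma$. Then $\dv h_0=\frac12d\tr h_0$, so \eqref{eq:lin} gives $\Ric'(h_0)=-\frac12(\Delta w)\gamma$.

The tensor $h_0$ does not decay along $\R^q$, so we average it. Let $\chi\ge0$ be a non-zero smooth function on $O(p,q)$, supported near the identity, and put
\[
h=\int\Lambda^*h_0\,\chi(\Lambda)\,d\Lambda .
\]
As $\Ric'$ commutes with each $\Lambda^*$, we have $\Ric'(h)\ge c\la x\ra^{-p-1}|dx|^2$ with $c>0$.

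We claim that $h\in\cO_{p-2}$. Write $x=r\vartheta$ with $|\vartheta|=1$. The components of $h$ have the form $\int w(r(\Lambda\vartheta)')\,a(\Lambda)\,d\Lambda$, with $a$ smooth and supported near the identity. If $|\vartheta'|\ge1/2$, then $(\Lambda\vartheta)'$ stays away from zero, and we differentiate under the integral sign. If $|\vartheta'|\le3/4$, then $\Lambda\mapsto(\Lambda\vartheta)'$ is a submersion. The integral then equals $\int_{\R^p}w(rz)\kappa(\vartheta,z)\,dz$, with $\kappa$ smooth and of bounded support. Its derivatives with respect to $\log r$ and $\vartheta$ are $O(r^{2-p})$, because $|z|^{2-p}$ is locally integrable. This proves the claim.

Finally,
\[
\Ric(\eta+sh)=s\Ric'(h)+O(s^2\la x\ra^{2-2p}),
\]
and $2p-2\ge p+1$. Take $s$ small and of sign $\e$. The statement about the mass follows from Theorem~\ref{thm:mass}.
\end{proof}

For $q\ge2$ the Ricci tensor cannot be replaced by the scalar curvature. Write $\eta=2\,du^1dv_1+2\,du^2dv_2+\eta'$, with $\eta'$ flat in the remaining variables, and consider $g=\eta+H_{ab}\,du^adu^b$. Its scalar curvature is a polynomial in $H$ and its derivatives, with two derivatives in each term. It is invariant under the scaling $(u,v,H)\mapsto(\lambda u,\lambda^{-1}v,\lambda^{-2}H)$. Hence it is linear in $H$, and so equals $\partial_{v_a}\partial_{v_b}H_{ab}$. For a compactly supported function $f\ne0$ take
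\[
H_{11}=s\,\partial_{v_2}^2f,\qquad H_{22}=s\,\partial_{v_1}^2f,\qquad H_{12}=-s\,\partial_{v_1}\partial_{v_2}f .
\]
For small $s\ne0$ the metric is complete, scalar flat, and equal to $\eta$ outside a compact set. It is not flat, since its linearized curvature has the non-zero component $-\frac12\partial_{v_1}^2H_{11}$.

\section{Rigidity in Curved Space Forms}\label{sec:curved}

We return to bounds on the full curvature tensor, and drop the condition $p\ge q$.

\subsection{A Local Rigidity Lemma}
The argument is a barrier argument for an almost divergence-free tensor, as in the conservation theorem \cite[\S4.3]{HE} or the maximum principle for varifolds. The point is to contract the Bianchi identity with a well chosen auxiliary Euclidean metric, instead of with $g$.

\begin{lemma}\label{lem:local}
Let $(M,g)$ have any signature and satisfy $R\ge K_0$ or $R\le K_0$. Let $f$ be smooth near $x_0$, with $f(x_0)=0$ and $df_{x_0}\ne0$. Suppose that $\nabla^2f$ is positive definite on some two-plane in $\ker df_{x_0}$, and that $g$ has constant curvature $K_0$ on $\{f>0\}$. Then $g$ has constant curvature $K_0$ near $x_0$.
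\end{lemma}

\begin{proof}
Let $Q$ be the curvature tensor of constant curvature one built from $g$. Put $T=\pm(P-K_0Q)$, with the sign chosen so that $T(X,Y,Y,X)\ge0$. Since $Q$ is parallel, $T$ satisfies the second Bianchi identity.

Take normal coordinates at $x_0$, and put $\psi=f+af^2-b|x|^2$. For $a$ large and $b>0$ small, $\partial^2\psi(0)$ is positive definite on a three-dimensional subspace. Near $0$ we have $\psi\le-b|x|^2$ on $\{f\le0\}$, and hence on the support of $T$. Make a linear change of coordinates so that $\partial^2\psi(0)$ is diagonal, with three entries equal to $1$ and the others at most $1/n$ in absolute value. Then there is $c>0$ such that, near $0$, the sum of any $n-2$ eigenvalues of $\partial^2\psi$ is at least $c$.

From now on use the Euclidean metric of these coordinates, and put
\[
\Theta=\sum_{j<k}T_{jkkj},\qquad G_{jk}=\Theta\,\delta_{jk}-\sum_iT_{ijki}.
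\]
For every orthonormal pair $X,Y$ we have $0\le T(X,Y,Y,X)\le\Theta$. These values determine $T$, so $|T|\le C\Theta$. The Christoffel symbols are $O(|x|)$. Contracting the Bianchi identity twice therefore gives
\[
\Big|\sum_j\partial_jG_{jk}\Big|\le C|x|\,\Theta .
\]
In any orthonormal basis, $G_{ii}$ is the sum of the $T_{jkkj}$ with $j<k$ and $j,k\ne i$. So $G\ge0$. In a basis of eigenvectors of $\partial^2\psi$, with eigenvalues $\lambda_i$,
\[
\sum_{j,k}G_{jk}\partial_j\partial_k\psi=\sum_{j<k}T_{jkkj}\sum_{i\ne j,k}\lambda_i\ge c\,\Theta .
\]

Let $\chi(s)=\max\{s+\epsilon,0\}^2$. For small $\epsilon>0$, the field $\chi(\psi)G$ is supported in a ball of radius $O(\sqrt\epsilon)$ about $0$. Hence
\[
0=\int\sum_{j,k}\partial_j\big(\chi(\psi)G_{jk}\partial_k\psi\big)\ge\int\chi(\psi)\,(c-C|x|)\,\Theta .
\]
When $\epsilon$ is small enough this forces $\Theta=0$ on $\{\psi>-\epsilon\}$, which is a neighborhood of $x_0$.
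\end{proof}

\subsection{The Rigidity Result}
For $p\ge2$ the model space of signature $(p,q)$ and curvature $+1$ is
\[
X=S^p\times\mathbf H^q,\qquad g_0=\cosh^2r\;g_{S^p}-g_{\mathbf H^q},
\]
where $r$ is the distance from a fixed point of the hyperbolic space $\mathbf H^q$.

\begin{thm}\label{thm:curved}
Let $p\ge2$ and $q\ge3$. Let $(M,g)$ be geodesically complete of signature $(p,q)$, with $R\ge1$ or $R\le1$. Then every local isometry $\phi:\{r>r_0\}\to M$ extends to a semi-Riemannian covering $X\to M$.
\end{thm}

\begin{proof}
The set $\{r>0\}$ is $(0,\infty)\times S^p\times S^{q-1}$, and the $r$-lines are geodesics. Prolong their images under $\phi$. This extends $\phi$ to a smooth map $\Phi:\{r>0\}\to M$ taking $r$-lines to geodesics. Let $r_*$ be the infimum of all $r_1>0$ such that $\Phi^*g=g_0$ on $\{r>r_1\}$.

Suppose $r_*>0$. The set $\{r=r_*\}$ is compact, so $\Phi^*g$ is a metric on $\{r>r_*-\epsilon\}$ for some $\epsilon>0$. It agrees with $g_0$ to infinite order along $\{r=r_*\}$. There the Hessian of $r$, restricted to the factor $S^{q-1}$, is $\sinh r\cosh r\,g_{S^{q-1}}$. This is positive definite, and $q-1\ge2$. By Lemma~\ref{lem:local} and compactness, after decreasing $\epsilon$ the metric $\Phi^*g$ has constant curvature $1$ on $\{r>r_*-\epsilon\}$.

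For both $\Phi^*g$ and $g_0$, the coordinate fields of the product are Jacobi fields along the $r$-lines. Take parallel frames for the two metrics which agree for $r\ge r_*$. In these frames the fields satisfy the same equation and agree for $r\ge r_*$. So $\Phi^*g=g_0$ on $\{r>r_*-\epsilon\}$, a contradiction.

Thus $\Phi$ is a local isometry off the sphere $\{r=0\}$, which has codimension $q$. Apply Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Examples}\label{sec:dS}
For $q=1$ the model is de~Sitter space, $-dt^2+\cosh^2t\;g_{S^{n-1}}$, and an end does not determine the metric. Let $n\ge3$, and let $b\ge0$ be a non-zero smooth function supported in $(-2,-1)$. For small $s\ne0$ define $a(t)$ by
\[
a''=(1-sb)\,a,\qquad a=\cosh t\ \text{ for }t\le-2 .
\]
On $[-2,-1]$ we have $a>0$ and $a'<0$. For $t\ge-1$ we have $a=\alpha e^t+\beta e^{-t}$ with $\alpha,\beta$ close to $1/2$. So $a$ has a positive lower bound on $\R$.

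Put $g=-dt^2+a^2g_{S^{n-1}}$. Along a geodesic, $\dot t^2=-g(\dot\gamma,\dot\gamma)+J^2/a^2$ with $J$ constant. So $\dot t$ and the velocity in $S^{n-1}$ are bounded, and $g$ is geodesically complete.

Write $X\wedge Y=\partial_t\wedge V+B$, where the vector $V$ and the bivector $B$ are tangent to the sphere. The curvature formulas for warped products give
\[
(P-Q)(X,Y,Y,X)=sb\,|V|^2+\frac{\mathcal E}{a^2}\,|B|^2,\qquad\mathcal E=1+a'^2-a^2 .
\]
Now $\mathcal E=0$ for $t\le-2$, and $\mathcal E'=-2sb\,aa'$ has the sign of $s$. Therefore $R\ge1$ if $s>0$, and $R\le1$ if $s<0$. The end $t<-2$ is simply connected and has constant curvature $1$. But $\mathcal E\ne0$ for $t\ge-1$, so $g$ does not have constant curvature.

\section{Applications}\label{sec:appl}

We use the classification of ends in \cite[Theorem 6.3]{AH}. It says the following. Let an end of a geodesically complete manifold of dimension $n$ and index $k$ have constant curvature $K_0$ and finite fundamental group. Then $\R^n_k(K_0)$ is non-compact and its ends are simply connected. Moreover the given end is isometric to an end of $\Gamma\backslash\R^n_k(K_0)$, where $\Gamma$ is a finite group of isometries acting freely outside a compact set.

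When the model has one end, this provides a local isometry into the manifold, defined outside a compact subset of the model, with fibers of cardinality at most $|\Gamma|$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Replace $g$ by $K_0g$. This interchanges the two curvature inequalities, makes the comparison curvature $+1$, and gives signature $(p,q)=(k,n-k)$.

In case (1) we have $p\ge2$ and $q\ge3$, and the model $X$ has one end. The classification gives a local isometry $\{r>r_0\}\to M$ with fibers of bounded cardinality. By Theorem~\ref{thm:curved} it extends to a covering $X\to M$. By Lemma~\ref{lem:cover} the deck group is finite.

In case (2) we have $q=1$, and the metrics of Section~\ref{sec:dS} are counterexamples.
\end{proof}

For the flat model, the classification turns a flat end into an asymptotically flat end with $h=0$. Theorem~\ref{thm:gap} thus gives the Ricci curvature counterpart of the main theorem of \cite{AH}.

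\begin{cor}
Let $(M,g)$ be a geodesically complete manifold of indefinite signature $(p,q)$ and dimension at least three, with a flat end of finite fundamental group. Then either $M$ is isometric to $\R^{p,q}$, or $\Ric(v,v)$ takes both positive and negative values on null vectors $v$.
\end{cor}

\end{document}
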